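\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tm}{T_{\max}}

\begin{document}
\title{On linearly oscillating polytropes and King models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spherically symmetric, self-gravitating steady states of the Vlasov-Poisson system and ask whether the linearized operator has an eigenvalue below its essential spectrum. We prove, without any assumption on the particle periods, that it does for the isotropic polytropes $(E_0-E)_+^k$ with $0<k\le1$ and slightly beyond, and for King models of small concentration. For $\frac52\le k<\frac72$ we prove that it does not. We also remove both unproven hypotheses from the theorem of Had\v zi\'c, Rein, and Straub on oscillating polytropic shells when $k\le\frac12$. Along the way we establish the conjectured monotonicity of the radial period in energy and angular momentum for the isotropic polytropes with $k\le\frac65$.
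\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The basic set-up and main objective}

A galaxy is modeled by a phase-space density $f(t,x,v)\ge0$ which solves the Vlasov-Poisson system
\[
\pa_tf+v\cdot\nabla_xf-\nabla_xU\cdot\nabla_vf=0,\qquad \Delta U=4\pi\rho=4\pi\int_{\mathbb R^3}f\dd v,\qquad \lim_{|x|\to\infty}U=0.
\]
Let $r=|x|$, $w=x\cdot v/r$, and $L=|x\times v|^2$. We study compactly supported steady states $f_0=\varphi(E,L)$ with potential $U=U(r)$, where $E=\frac12|v|^2+U$. They are the \emph{isotropic polytropes}, the \emph{King models}, and the \emph{polytropic shells},
\begin{equation}\label{models}
\varphi=(E_0-E)_+^k,\qquad \varphi=(e^{E_0-E}-1)_+,\qquad \varphi=(E_0-E)_+^k(L-L_0)_+^l .
\end{equation}
In the first case $0<k<\frac72$, and in the last $L_0>0$. For the first two we put $L_0=0$. See \cite{RaRe} for the existence of these steady states.

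Linearized radial perturbations are governed by $\pa_t^2g+\A g=0$, where $\A$ is the Antonov operator acting on functions odd in $v$. Let $T(E,L)$ be the radial period of a particle and $\Tm$ its supremum over the support of $f_0$. The essential spectrum of $\A$ begins at
\[
\lambda_*:=4\pi^2/\Tm^2,
\]
and $\G:=]0,\lambda_*[$ is called the \emph{principal gap}. An eigenvalue in $\G$ gives an undamped pulsation and rules out linear Landau damping.

Had\v zi\'c, Rein, and Straub \cite[Thm.~8.15]{HRS} found such an eigenvalue for shells with $-\frac12\le k+l\le0$ under two hypotheses: $\Tm=T(E_0,L_0)$, and $T$ has bounded derivatives near $(E_0,L_0)$. Our objective is to obtain unconditional results, and to reach the isotropic models, which their theorem does not cover.

\subsection{Main results}

\subsubsection*{Existence of oscillating modes}
We prove that $\A$ has an eigenvalue in $\G$ for
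\begin{itemize}
\item all isotropic polytropes with $0<k<k_1$, for some $k_1>1$, and all King models with $E_0-U(0)$ sufficiently small (Theorem~\ref{T:iso});
\item all shells with $L_0>0$, $l>-1$, $0<k\le\frac12$, and $-\frac12\le k+l\le0$ (Theorem~\ref{T:shell}). This includes the example $k=\frac12$, $l=-\frac12$ of \cite[Rem.~8.16]{HRS}.
\end{itemize}

\subsubsection*{Absence of oscillating modes in the principal gap}
For the isotropic polytropes with $\frac52\le k<\frac72$ there is no eigenvalue in $\G$ (Theorem~\ref{T:absent}). Both alternatives therefore occur within this family.

\subsubsection*{Monotonicity of the period function}
For the isotropic polytropes with $0<k\le\frac65$ we show that $\pa_LT<0<\pa_ET$ on the whole support (Theorem~\ref{T:mono}). For these models this is the monotonicity conjectured in \cite{HRS}.

\subsubsection*{What remains open}
Simulations \cite{St} suggest a single transition from oscillation to damping near $k=1.2$. We do not prove this: the range $k_1\le k<\frac52$ is undecided, $k_1$ is not explicit, and embedded eigenvalues are not addressed. For shells with $\frac12<k\le-l$ the result of \cite{HRS} remains conditional.

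\subsection{Background and motivation}

Birman-Schwinger criteria for eigenvalues in $\G$ go back to Mathur \cite{Ma} and were made rigorous in \cite{HRS} and by Kunze \cite{Ku}. Kunze also gave a sufficient condition which compares $\Tm$ with macroscopic quantities \cite[Cor.~2.2]{Ku}. Moreno, Rioseco, and Van Den Bosch \cite{MRV} bounded the number of eigenvalues and gave further criteria. Verifying these criteria requires information on $T$ which has been available only numerically \cite{St}. For isotropic models, monotonicity was known along the circular and along the radial orbits \cite[Lemmas~3.14, 3.15]{Ku}.

Unconditional results exist in plane symmetry \cite{HRS} and for small shells around a point mass. In the latter setting, with fixed $L$, the transition from oscillation to damping occurs exactly at $k=1$ \cite{HRSS}. As recorded in \cite{St}, undamped oscillations had not been proven for any purely self-gravitating steady state of the form \eqref{models}, and we know of no later proof.

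For shells we use the divergence mechanism of \cite{HRS}; the new point is to locate the longest period. For isotropic polytropes no such divergence is expected \cite[Cor.~1.3]{MRV}. Instead we bound a Rayleigh quotient and $\lambda_*$ in terms of the same moments of the density.

Several tools are borrowed. The variable $r^2$ and the isochrone potential are due to H\'enon \cite{He}. Lemma~\ref{L:sigma} combines the criteria of Chicone \cite{Ch} and Schaaf \cite{Sc}. The multiplier $rw$ comes from the proofs of Antonov's bound \cite{KS,GuRe}. Nearly homologous trial functions and the variables $(u,\nu)$ below are classical for gaseous stars \cite{LP,Cha}. The weight used in Section~\ref{S:absent} also appears in \cite{MRV}.

\subsection{Outline of the paper}
Section~\ref{S:stst} collects facts on the steady states and on $\A$. Section~\ref{S:period} treats the period function. Existence of eigenvalues is shown in Section~\ref{S:exist} and their absence in Section~\ref{S:absent}. Two elementary numerical estimates are verified in the appendix.

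\section{Steady states and the Antonov operator}\label{S:stst}

\subsection{Notation}
Let $m(r)$ be the mass within radius $r$, $M$ the total mass, and $R$ the outer radius. We write $\int\cdot\dd m=\int\cdot\,\rho\dd x$. A change of units only multiplies $\varphi$ by a constant and rescales $\A$ and $\lambda_*$ by a common factor. We therefore normalize $R=M=1$, so that $E_0=-1$ for isotropic models. With $s=r^2$ we put
\[
O:=\frac m{r^3},\qquad V(s):=2s\,U(\sqrt s),\qquad K:=V''=\frac{4\pi\rho+O}2=2O+sO' .
\]
Primes on $O$, $V$, and $K$ refer to $s$, and a dot denotes $r\frac{\mathrm d}{\mathrm dr}$. Where $\rho>0$ let
\[
u:=\frac{4\pi\rho}O,\qquad \beta:=\frac u{1+u},\qquad \xi:=-\frac{\dot\rho}\rho,\qquad j:=\beta(4-\xi).
\]
Then
\begin{equation}\label{dots}
\dot u=u(3-u-\xi),\qquad \dot O=(u-3)O,\qquad \dot K=(j-3)K .
\end{equation}
For isotropic models $\rho$, $O$, and $K$ are decreasing, and $u<3$.

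\subsection{The Antonov operator}
Let $\varphi'=\pa_E\varphi$, $\D=v\cdot\nabla_x-\nabla U\cdot\nabla_v$, and $\omega=2\pi/T$. Let $H$ be the space of spherically symmetric functions on $\{f_0>0\}$ with $\|g\|^2=\iint g^2/|\varphi'|\dd x\dd v<\infty$. We use the following results from \cite[Sections~4, 5, 7]{HRS}. They hold for all steady states considered here.
\begin{itemize}
\item There is an angle variable $\theta\in\mathbb R/\mathbb Z$, with $w>0$ iff $0<\theta<\frac12$, such that $\dd x\dd v=4\pi^2T\dd\theta\dd E\dd L$ and $\D=T^{-1}\pa_\theta$. The domain $\mathrm D(\D)$ consists of those $g\in H$ which are $H^1$ in $\theta$ on almost every orbit and satisfy $\D g\in H$.
\item $\A$ is self-adjoint on the odd-in-$v$ subspace of $H$. Its quadratic form, defined for odd $g\in\mathrm D(\D)$, is
\[
Q(g)=\|\D g\|^2-4\pi\int\J_g^2\dd x,\qquad \J_g:=\int wg\dd v .
\]
\item $\inf\sigma(\A)>0$ and $\inf\sigma_{ess}(\A)=\lambda_*>0$.
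\end{itemize}
Consequently,
\begin{equation}\label{crit}
\A\text{ has an eigenvalue in }\G\iff Q(g)<\lambda_*\|g\|^2\text{ for some odd }g\in\mathrm D(\D).
\end{equation}

\begin{lemma}\label{L:test}
\begin{itemize}
\item[(a)] If $g\in\mathrm D(\D)$ is odd, then on almost every orbit
\[
\int_0^1(\D g)^2\dd\theta\ge\omega^2\int_0^1g^2\dd\theta,\qquad \int_0^1(\D g)^2\dd\theta\ge\int_0^12Kg^2\dd\theta .
\]
\item[(b)] Let $b\in C^1([0,1])$, $g=|\varphi'|\,rw\,b(r)$, and $p=\int w^2f_0\dd v$. Then
\[
\|g\|^2=\int r^2b^2\dd m,\qquad Q(g)=3\int p\,\dot b^2\dd x+\int O\,r^2b^2\dd m .
\]
\end{itemize}
\end{lemma}
\begin{proof}
The first bound in (a) is Wirtinger's inequality. The function $Y=rw$ satisfies $\D^2Y=-2KY$. Integrating by parts along an orbit gives
\begin{equation}\label{ground}
\int_0^1(\D(Y\mu))^2\dd\theta=\int_0^1Y^2\left((\D\mu)^2+2K\mu^2\right)\dd\theta
\end{equation}
for $\mu\in C^1$. Since $Y$ vanishes only at the turning points, and to first order there, every smooth odd function has the form $Y\mu$. The second bound in (a) follows by density.

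For (b), integration by parts in $w$ yields $\int|\varphi'|w^2\dd v=\rho$ and $\int|\varphi'|w^4\dd v=3p$. Thus $\J_g=\rho rb$, and the claim follows from \eqref{ground} and $2K-4\pi\rho=O$.
\end{proof}

\subsection{Isotropic polytropes}
Let $n=k+\frac32\in]\frac32,5[$, $y=E_0-U$, and $\nu=-\dot y/y=m/(ry)$. Then $\rho$ is a multiple of $y^n$, and
\begin{equation}\label{nudot}
\xi=n\nu,\qquad \dot\nu=\nu(u+\nu-1).
\end{equation}
As $r\to0$ we have $\nu\to0$ and $3-u=\frac35\xi+\mathcal O(\xi^2)$.

\begin{lemma}\label{L:LE}
On $]0,1[$ we have $3-u<\frac35\xi$ and $\dot\nu>0$. Moreover, $W:=\int\frac mr\dd m=\frac3{5-n}$.
\end{lemma}
\begin{proof}
The function $Z=u-3+\frac35\xi$ satisfies
\[
\dot Z=\left(\tfrac\xi5-u\right)Z+\tfrac35\xi^2\left(\tfrac1n-\tfrac15\right).
\]
It vanishes at $r=0$, where the integrating factor behaves like $r^3$. Hence $Z>0$. For $\nu\le1$ this gives $u+\nu-1>2-(\frac{3n}5-1)\nu>0$, and for $\nu>1$ positivity is clear.

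The last claim is the classical formula of Ritter. Indeed, $\frac{\mathrm dp}{\mathrm dr}=-\rho m/r^2$ and $p=\rho y/(n+1)$, so $W=3\int p\dd x=\frac3{n+1}\int y\dd m=\frac3{n+1}(2W-1)$.
\end{proof}

\section{The period function}\label{S:period}

\subsection{Two representation formulas}
Along an orbit, $r^2w^2=P(s):=2Es-L-V(s)$. The function $P$ is concave, with zeros $s_\pm=r_\pm^2$. In terms of divided differences,
\[
2E=V[s_-,s_+],\qquad P(s)=(s-s_-)(s_+-s)G(s),\qquad G(s):=V[s_-,s,s_+].
\]
By the Hermite-Genocchi formula, $2G(s)$ is the mean of $K(t_0s_-+t_1s+t_2s_+)$ over the simplex $t_i\ge0$, $\sum t_i=1$. We write $G_\pm=G(s_\pm)$ and $\delta=s_+-s_-$. From $T=\int_{s_-}^{s_+}P^{-1/2}\dd s$ we get
\begin{equation}\label{TG}
T=\int_0^\pi G(s)^{-1/2}\dd\vartheta,\qquad s=s_-+\delta\sin^2\tfrac\vartheta2 .
\end{equation}
This extends $T$ continuously to the closure $\mathbb D$ of the $(E,L)$-support, including circular orbits and, for isotropic models, radial ones. In particular $\Tm$ is attained, and on each orbit
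\begin{equation}\label{omegaG}
\omega^2\ge4\min G\ge2\min K .
\end{equation}
If $s_+$ is increased while $s_-$ is fixed, then
\begin{equation}\label{path}
2\dd E=G_+\dd s_+,\qquad \dd L=2s_-\dd E .
\end{equation}
The orbit therefore stays in $\mathbb D$ as long as $E\le E_0$.

\begin{lemma}\label{L:plus}
If $K$ is decreasing, then $T$ is increasing in $s_+$. In general, if $s_-<s_+$ and $K$ is smooth near $[s_-,s_+]$, then
\[
\pa_{s_+}T=\frac{G_+}2\int_0^\pi\frac{G_+^{-3/2}-G(s)^{-3/2}}{s_+-s}\dd\vartheta .
\]
\end{lemma}
\begin{proof}
The first claim is clear from \eqref{TG}. At fixed $s$ we have $\pa_{s_+}G=(G_+-G)/(s_+-s)$. The dependence of $s$ on $s_+$ contributes
\[
\frac1\delta\int_0^\pi\tan\tfrac\vartheta2\;\pa_\vartheta\left(G^{-1/2}-G_+^{-1/2}\right)\dd\vartheta=-\frac12\int_0^\pi\frac{G^{-1/2}-G_+^{-1/2}}{s_+-s}\dd\vartheta .
\]
Adding the two contributions gives the formula.
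\end{proof}

Now fix $E$, and let $s_*$ solve $V'(s_*)=2E$. Put $h(s)=P(s_*)-P(s)$, which does not depend on $L$ and satisfies $h''=K$. Let $s=\psi(\sigma)$ be the inverse of $\sigma=\operatorname{sign}(s-s_*)\sqrt{h(s)}$, and let $q=K^{-2/3}$.

\begin{lemma}\label{L:sigma}
For an orbit contained in $\{\rho>0\}$, with $\eta=P(s_*)>0$,
\begin{equation}\label{TL}
-\pa_LT=\frac1{2\sqrt\eta}\int_0^{\pi/2}\left(\psi''(\sqrt\eta\cos\vartheta)-\psi''(-\sqrt\eta\cos\vartheta)\right)\cos\vartheta\dd\vartheta .
\end{equation}
Moreover, in $\{\rho>0\}$ the following holds.
\begin{itemize}
\item[(a)] $\psi''=2(h'^2-2hK)/h'^3$ for $\sigma\neq0$, and $\psi''(0)=\dfrac{2r(3-j)}{3m(1+u)}\Big|_{s=s_*}$.
\item[(b)] For $\sigma\ne0$, $\psi'''$ has the sign of $\int_{s_*}^shh'q''$.
\item[(c)] $q''$ has the sign of $S:=\frac53\beta(4-\xi)^2-(4-\xi)(5-\xi)+\dot\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $T=\int_0^\pi\psi'(\sqrt\eta\cos\vartheta)\dd\vartheta$ and $\pa_L\eta=-1$, which gives \eqref{TL}. With $N=h/h'^2$ we have $\psi'^2=4N$, so $\psi''=2N'$ and $\psi'''=2\psi'N''$. Taylor expansion gives $\psi''(0)=-2K'/(3K^2)$, and (a) follows from \eqref{dots}. Next,
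\[
h'^4N''=6hK^2-2hh'K'-3h'^2K=3q^{-5/2}\left(h(2q^{-1/2}+h'q')-h'^2q\right).
\]
The last bracket vanishes at $s_*$ and has derivative $hh'q''$, which proves (b). Finally, \eqref{dots} yields $6s^2q''=q(\frac23j^2-2j-\dot j)$ and $\dot j=\beta((3-\xi)(4-\xi)-\dot\xi)-j^2$. Hence $6s^2q''=q\beta S$.
\end{proof}

\subsection{Monotonicity}

\begin{theorem}\label{T:mono}
For an isotropic polytrope with $0<k\le\frac65$ we have $\pa_LT<0<\pa_ET$ in the interior of $\mathbb D$. In particular,
\[
\Tm=T(E_0,0)=2\int_0^1\frac{\dd r}{\sqrt{2y}} .
\]
\end{theorem}
\begin{proof}
Here $n\le2.7$. Fix $U(0)<E\le E_0$. At $s_*$ we have $2U+m/r=2E\le2E_0$, that is, $\nu\le2$.

\emph{Step 1: the sign of $S$.} By \eqref{nudot},
\[
S=\left(\tfrac53\beta-1\right)(\xi-4)^2-4+\xi u+\frac{\xi^2}n .
\]
This expression is increasing in $u$. For $0<\xi\le5$, inserting the bound $u>3-\frac35\xi$ gives
\[
S>\xi^2\left(\frac1n-\frac\xi{5(20-3\xi)}\right)>0 .
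\]
For $5\le\xi\le2n$ we have $S>-1.4^2-4+25/2.7>0$. Hence $S>0$ wherever $\nu\le2$. In the region $\xi\ge5$, each non-constant term of
\[
\frac S{(\xi-4)^2}=\frac53\beta-1+\frac{\xi u}{(\xi-4)^2}+\frac{\xi^2/n-4}{(\xi-4)^2}
\]
decreases with $r$, because $u$ decreases, $\xi$ increases, and $\xi>n$. So $q''$ is positive up to some point beyond $s_*$, and then changes sign at most once.

By Lemma~\ref{L:sigma}(b), $\psi''$ is strictly increasing for $\sigma<0$. For $\sigma>0$ it first increases and then possibly decreases, up to the value $\sigma_1$ of $\sigma$ at $s=1$.

\emph{Step 2: $\psi''(\sigma_1)\ge1/|E|$.} At $s=1$ we have $K=\frac12$, $V=-2$, and $h'=2|E|-1>0$. Since $V(s)\ge-2\sqrt s$,
\[
h(1)\le2|E|-2+\frac1{2|E|}=\frac{h'(1)^2}{2|E|} .
\]
Thus $\psi''(\sigma_1)=2(h'^2-h)/h'^3\ge1/|E|$.

\emph{Step 3: $\psi''(0)\le1/|E|$.} Let $c=1+\frac{2n}5$. Lemma~\ref{L:LE} gives
\[
(uy)\dot{}=uy\,(3-u-(n+1)\nu)\le-c\,uy\nu=-4\pi c\,\rho r^2 .
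\]
Therefore $4\pi\int_r^1\rho\,\tilde r\dd\tilde r\le uy/c$. At $s_*$ it follows that
\[
|E|=-U-\frac m{2r}=\frac m{2r}+4\pi\int_r^1\rho\,\tilde r\dd\tilde r\le\frac m{2r}\left(1+\frac{2u}{c\nu}\right).
\]
Since $3-j=(3-u+u\xi)/(1+u)$, it suffices by Lemma~\ref{L:sigma}(a) to show
\[
\left(1+\frac{2u}{c\nu}\right)(3-u+u\xi)\le3(1+u)^2,\quad\text{that is,}\quad \xi+\frac{2(3-u)}{c\nu}+\frac{2n}c\,u\le7+3u .
\]
This holds because $\xi\le5.4$, $\frac{2(3-u)}{c\nu}\le\frac{6n}{5+2n}<1.6$, and $\frac{2n}c<3$.

\emph{Conclusion.} The three steps show that $\psi''(\sigma)\ge\psi''(0)>\psi''(-\sigma)$ for $0<\sigma\le\sqrt\eta$. Hence $\pa_LT<0$ by \eqref{TL}. By Lemma~\ref{L:plus} and \eqref{path}, $\pa_ET+2s_-\pa_LT\ge0$, and so $\pa_ET>0$.
\end{proof}

\section{Existence of eigenvalues}\label{S:exist}

\subsection{Isotropic steady states}

Let $I_i=\int r^{2i}\dd m$. We first bound the frequency of the outermost radial orbit in terms of $I_1$.

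\begin{lemma}\label{L:freq}
For an isotropic polytrope, $I_1\le\frac35$ and $\omega(E_0,0)^2\ge7.9-\frac{20}3I_1$.
\end{lemma}
\begin{proof}
Let $\rho_a$ be the density of the homogeneous ball with mass $1$ and radius $a\le1$. Let $U_a$ be its potential and $y_a=-1-U_a$. The measure $\dd\mu(a)=-\frac{4\pi}3a^3\rho'(a)\dd a$ is a probability measure on $]0,1[$, and
\[
\rho=\int\rho_a\dd\mu,\qquad y=\int y_a\dd\mu,\qquad I_1=\frac35\int a^2\dd\mu .
\]
Put $\tau(a)=\int_0^1(2y_a)^{-1/2}\dd r$. The reverse Minkowski inequality with exponent $-\frac12$ yields
\[
\omega(E_0,0)^2=\pi^2\left(\int_0^1(2y)^{-1/2}\dd r\right)^{-2}\ge\int\frac{\pi^2}{\tau(a)^2}\dd\mu(a).
\]
By Lemma~\ref{L:tau}, the integrand is at least $7.9-4a^2$.
\end{proof}

Next we show that a polytrope with $k\le1$ is less concentrated than an explicit profile.

\begin{lemma}\label{L:comp}
Let $0<k\le1$, $b=\frac{81}{19}$, and $\tilde y=\dfrac{1-s}{1+bs}$. Then $\rho/\tilde y^{5/2}$ is non-decreasing on $]0,1[$.
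\end{lemma}
\begin{proof}
Let $\tilde\nu=-\dot{\tilde y}/\tilde y=\frac{2s}{1-s}+\frac{2bs}{1+bs}$. It suffices to prove $\nu\le\tilde\nu$, because then $\xi\le\frac52\tilde\nu$. By continuous dependence on $n$ we may assume $n<\frac52$.

\emph{Step 1: a barrier in the $(u,\nu)$-plane.} Put $d=3-u$ and
\[
\chi(u)=\frac23+\frac{3-u}{2+10u}=\frac{13+17u}{6+30u},\qquad Z=\nu-d\,\chi(u).
\]
Near the center, $Z=(1-\frac{2n}5)\nu+\mathcal O(\nu^2)>0$. At a zero of $Z$, \eqref{dots} and \eqref{nudot} give
\[
\dot Z=d\left[\chi(u-1+d\chi)-u(\chi-d\chi')(n\chi-1)\right]\ge\frac{d^2\,(286-753u+588u^2-85u^3)}{9(2+10u)^3}.
\]
Here we used $\chi>0>\chi'$ to replace $n$ by $\frac52$. On $[0,1]$ the cubic is at least $286-753u+503u^2$, which has negative discriminant. On $[1,3]$ it is increasing. So $\dot Z>0$ at every zero, and hence $Z>0$ on $]0,1[$.

\emph{Step 2: comparison with $\tilde\nu$.} Let $\gamma=\frac6{25}$ and $\Phi(u)=\frac{(3-u)(u+1)}{2(u+\gamma)}$, which is decreasing on $]-\gamma,3]$. For $0<u<3$, the inequality $d\chi(u)>\Phi(u)$ is equivalent to $2u^2-0.92u+0.12>0$, which is true. Thus $\nu>\Phi(u)$.

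With $\tilde u=\frac4{1+bs}-1\in]-\gamma,3[$, a direct computation shows
\[
\tilde\nu=\Phi(\tilde u),\qquad \dot{\tilde\nu}=\tilde\nu(\tilde u+\tilde\nu-1).
\]
At a point where $\nu=\tilde\nu$ we therefore have $u>\tilde u$, and so $\dot\nu>\dot{\tilde\nu}$. Thus $\nu-\tilde\nu$ can cross zero only upwards. As $r\to1$,
\[
\nu=\frac1{1-r}+o(1),\qquad \tilde\nu=\frac1{1-r}-\frac32+\frac{2b}{1+b}+o(1)=\frac1{1-r}+\frac3{25}+o(1).
\]
Hence $\nu<\tilde\nu$ near $r=1$, and therefore on all of $]0,1[$.
\end{proof}

By Lemma~\ref{L:comp} and Chebyshev's integral inequality, $I_i$ is at least the corresponding moment of the normalized density proportional to $\tilde y^{5/2}$. Lemma~\ref{L:mom} then gives, for $0<k\le1$,
\begin{equation}\label{moments}
I_1\ge0.1639,\qquad I_2\ge0.0455,\qquad I_3\ge0.0172 .
\end{equation}

\begin{theorem}\label{T:iso}
There exist $k_1>1$ and $\kappa_1>0$ such that $\A$ has an eigenvalue in the principal gap
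\begin{itemize}
\item[(a)] for every isotropic polytrope with $0<k<k_1$;
\item[(b)] for every King model $\varphi=(e^{E_0-E}-1)_+$ with $E_0-U(0)<\kappa_1$ (in the original units).
\end{itemize}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{L:test}(b) to $g=|\varphi'|\,rw\,(1+r^2)$. For any isotropic steady state, $\frac{\mathrm dp}{\mathrm dr}=-\rho m/r^2$ implies $12\int pr^4\dd x=\frac{12}7\int r^3m\dd m$. Hence
\begin{equation}\label{rayleigh}
\|g\|^2=I_1+2I_2+I_3,\qquad Q(g)=W+2\int rm\dd m+\frac{19}7\int r^3m\dd m .
\end{equation}

First let $0<k\le1$, so that $W\le\frac65$. By the inequality of arithmetic and geometric means,
\[
2rm\le\tfrac{10}7r^2+\tfrac7{10}m^2,\qquad r^3m\le\tfrac{15}{14}r^4+\tfrac{343}{4000}m^4 .
\]
Since $\int m^2\dd m=\frac13$ and $\int m^4\dd m=\frac15$, we obtain $Q(g)\le1.48+\frac{10}7I_1+\frac{285}{98}I_2$. Theorem~\ref{T:mono} and Lemma~\ref{L:freq} now yield
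\[
\lambda_*\|g\|^2-Q(g)\ge\left(7.9-\tfrac{20}3I_1\right)(I_1+2I_2+I_3)-1.48-\tfrac{10}7I_1-\tfrac{285}{98}I_2 .
\]
As $7.9-\frac{20}3I_1\ge3.9$, the right-hand side is increasing in $I_2$ and $I_3$. We may thus replace these by their lower bounds in \eqref{moments}. The result is a concave function of $I_1\in[0.1639,0.6]$. Its values at the two endpoints exceed
\[
1.8522-1.8465>0\qquad\text{and}\qquad 2.76-2.47>0 .
\]
By \eqref{crit} there is an eigenvalue in $\G$.

The remaining cases are perturbations of $k=1$. For a King model, $\rho=cy^{5/2}(1+\mathcal O(y))$ as $y\to0$. After dividing $y$ by $y(0)$ and rescaling $r$, the Poisson equation converges as $y(0)\to0$ to that of the polytrope with $k=1$. The same is true for polytropes as $k\to1$. The limiting solution has a simple first zero, so in both cases the normalized densities converge uniformly. Then the quantities in \eqref{rayleigh} converge, and $V$ converges in $C^2([0,1])$.

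Now $\Tm$ is the maximum of \eqref{TG} over the compact set $\{0\le s_-\le s_+\le1,\ V[s_-,s_+]\le-2\}$. It is therefore upper semicontinuous under this convergence, and the strict inequality $Q(g)<\lambda_*\|g\|^2$ persists.
\end{proof}

\subsection{Polytropic shells}

\begin{theorem}\label{T:shell}
Let $f_0$ be a polytropic shell with
\[
L_0>0,\qquad l>-1,\qquad 0<k\le\tfrac12,\qquad -\tfrac12\le k+l\le0 .
\]
Then $\A$ has an eigenvalue in the principal gap.
\end{theorem}

We do not prove that $\Tm=T(E_0,L_0)$. Instead we show that every possible location of the maximum leads to an eigenvalue.

In this subsection $n=k+l+\frac32\in[1,\frac32]$, $z=E_0-U-\frac{L_0}{2r^2}$, and $\nu=-\dot z/z$. Then $\rho=cr^{2l}z_+^n$, cf.~\cite{RaRe}. The function $2sz$ equals $P$ for the orbit $(E_0,L_0)$. It is thus concave, and it is positive exactly on an interval $]s_0,1[$ with $s_0>0$. Since $n\ge1$, $K$ is Lipschitz continuous. The Poisson equation gives
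\begin{equation}\label{shelldot}
\xi=n\nu-2l,\qquad \dot\nu=\nu(\nu-2)+(1+u)\frac m{rz},\qquad \frac m{rz}>\max\{\nu,0\}.
\end{equation}
In particular, $\dot\xi>0$ if $\nu\le0$ or $u\ge1$. Let $r_z$ be the unique maximum point of $z$, which is the radius of the circular orbit with $L=L_0$.

\begin{lemma}\label{L:uni}
On the support, each of $\rho$, $O$, $K$ first increases and then decreases. Their maximum points satisfy $r_\rho<r_z$ and $r_\rho<r_K<r_O$. Moreover, $O/(s-s_0)^{n+1}$ is decreasing.
\end{lemma}
\begin{proof}
Since $l<0$, zeros of $\xi$ occur only where $\nu<0$, and there $\dot\xi>0$. This proves the claims on $\rho$. For $r\le r_\rho$ we have $u>3$ and $j>3$. Where $u=3$ we thus have $\dot u=-3\xi<0$. Where $j=3$ we have $0<\xi<4$, hence $u>3$, $\dot u<0$, and $\dot\xi>0$; so $\dot j<0$. Also $j<3$ at $r_O$. The claims on $O$ and $K$ now follow from \eqref{dots}.

Finally, $\rho$ is a multiple of $s^{-k-3/2}(2sz)^n$, so concavity shows that $\rho/(s-s_0)^n$ is decreasing. With $s_t=s_0+t(s-s_0)$,
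\[
\frac{O(s)}{(s-s_0)^{n+1}}=\frac{2\pi}s\int_0^1t^n\,\frac{\rho(s_t)}{(s_t-s_0)^n}\sqrt{\frac{s_t}s}\dd t ,
\]
and every factor is non-increasing in $s$.
\end{proof}

\begin{prop}\label{P:inner}
If $\Tm$ is attained at an orbit in $\mathbb D$ with $E<E_0$, then $\lambda_*>\max O$.
\end{prop}
\begin{proof}
Such an orbit lies in $\{\rho>0\}$. By \eqref{path}, increasing $s_+$ slightly cannot increase $T$.

\emph{Case 1: $r_+\le r_O$.} Since $z(r_\pm)=E_0-E+\frac{L-L_0}{2s_\pm}$, we have $z(r_-)\ge z(r_+)$, and so $\rho(r_-)\ge\rho(r_+)$. Also $r_+\ge r_z>r_\rho$. Along the orbit we therefore have $\rho\ge\rho(r_+)\ge\rho(r_O)$. Since $u=3$ at $r_O$, \eqref{omegaG} gives $\omega^2\ge4\pi\rho(r_O)=3\max O$.

\emph{Case 2: $r_+>r_O$.} We must have $r_-<r_K$. Otherwise $K$ would be strictly decreasing beyond $s_-$, and $T$ would increase with $s_+$.

We claim that $G\ge c:=\min\{G_-,G_+\}$. The function $P-c(s-s_-)(s_+-s)$ has second derivative $2c-K$. It is thus convex, concave, and convex on three consecutive, possibly empty, intervals. It vanishes at $s_\pm$, with slope $\ge0$ at $s_-$ and slope $\le0$ at $s_+$. Hence it is non-negative, which proves the claim.

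If $G_-\ge G_+$, then $G\ge G_+$. As $G$ is not constant, Lemma~\ref{L:plus} would give $\pa_{s_+}T>0$. Therefore
\begin{equation}\label{Gminus}
G_-<G_+,\qquad \omega^2\ge4G_- .
\end{equation}
Let $O_\pm=O(s_\pm)$, and let $\bar O$ be the mean of $O$ over $[s_-,s_+]$. From $V'=2U+sO$ and $\frac{\mathrm dU}{\mathrm ds}=\frac12O$ we find
\[
\delta\,G_-=s_+\bar O-s_-O_-,\qquad \delta\,G_+=s_+O_+-s_-\bar O .
\]
So $G_-<G_+$ means
\begin{equation}\label{mean}
(s_++s_-)\,\bar O<s_+O_++s_-O_- .
\end{equation}

Suppose that $O_-\ge O_+$. Let $O_*=c_1+c_2s^{-2}$ agree with $O$ at $s_\pm$; then $c_2\ge0$. The function $s^2(O-O_*)$ vanishes at $s_\pm$ and has derivative $s(K-2c_1)$. This derivative is positive at $s_-$, because $O'(s_-)>0$. By Lemma~\ref{L:uni} it changes sign only once, so $O\ge O_*$ on $[s_-,s_+]$. But $O_*$ satisfies \eqref{mean} with equality, which is a contradiction.

Thus $O_-<O_+$. Then $\bar O\ge O_-$, so $G_-\ge\bar O$, and \eqref{mean} gives $\bar O<O_+$. On $[r_O^2,s_+]$ we have $O\ge O_+>\bar O$. Hence $\bar O$ is at least the mean of $O$ over $[s_-,r_O^2]$. This in turn is at least its mean over $[s_0,r_O^2]$, which by Lemma~\ref{L:uni} is at least $\max O/(n+2)$. By \eqref{Gminus},
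\[
\omega^2\ge\frac4{n+2}\max O>\max O .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shell}]
Lemma~\ref{L:test}(b) with $b=1$ provides a function $g$ with $Q(g)\le\max O\,\|g\|^2$. By \eqref{crit} and Proposition~\ref{P:inner} we may therefore assume that $\Tm=T(E_0,L_1)$ for some $L_1\ge L_0$.

\emph{Step 1: this orbit is not circular.} For $E=E_0$ the point $s_*$ is given by $\nu=2$. There $4-\xi=1-2k\in[0,1[$, and $\dot\xi>2$ by \eqref{shelldot}. Thus $S>0$ at $s_*$. By Lemma~\ref{L:sigma}, $T(E_0,L)$ strictly increases as $L$ decreases from its value at the circular orbit.

\emph{Step 2: a divergent integral.} Let $\mathcal N$ be a small neighborhood of $(E_0,L_1)$ in $\mathbb D$, and put
\[
\Lambda(\lambda)=\int_{\mathcal N}\frac{|\varphi'|}{\omega^2-\lambda}\dd E\dd L,\qquad\lambda\le\lambda_* .
\]
We claim that $\Lambda(\lambda_*)=\infty$. Write $e=E_0-E$ and $\ell=L-L_1$.

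If $L_1=L_0$, then $T$ is Lipschitz continuous on $\mathcal N$ by \eqref{TG}, since $K$ and $s_\pm$ are. So $\omega^2-\lambda_*\le C(e+\ell)$. The integral of $e^{k-1}\ell^l/(e+\ell)$ diverges at the origin because $k+l\le0$.

If $L_1>L_0$, the orbit lies in $\{\rho>0\}$. Then $T$ is smooth near $(E_0,L_1)$, and $\pa_LT=0$ at this point. So $\omega^2-\lambda_*\le C(e+\ell^2)$. The integral of $e^{k-1}/(e+\ell^2)$ diverges at the origin because $k\le\frac12$.

\emph{Step 3: a test function.} For $\lambda<\lambda_*$ let $g=|\varphi'|\,\mathbf 1_{\mathcal N}\,(\omega^2-\lambda)^{-1}\sin2\pi\theta$. Then $\|\D g\|^2-\lambda\|g\|^2\le C\Lambda(\lambda)$. By Step 1, $\int_0^1w\sin2\pi\theta\dd\theta$ is bounded below by a positive constant on $\mathcal N$. Hence $\int\J_g\dd x\ge c\Lambda(\lambda)$, and the Cauchy-Schwarz inequality gives
\[
Q(g)-\lambda\|g\|^2\le C\Lambda(\lambda)-c\Lambda(\lambda)^2
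\]
with positive constants independent of $\lambda$. By monotone convergence, $\Lambda(\lambda)\to\infty$ as $\lambda\nearrow\lambda_*$. The right-hand side is thus eventually negative, and \eqref{crit} applies.
\end{proof}

\section{Absence of eigenvalues}\label{S:absent}

\begin{theorem}\label{T:absent}
For an isotropic polytrope with $\frac52\le k<\frac72$ we have $\sigma(\A)\subset[\lambda_*,\infty[$. In particular, $\A$ has no eigenvalue in the principal gap.
\end{theorem}

Throughout this section $4\le n<5$ and $\alpha=\frac1{10}$. The idea is to compare with H\'enon's isochrone, for which $(\alpha+s)^{3/2}K$ is constant.

\begin{lemma}\label{L:core}
We have $y(0)\ge\frac{13}2$ and $u/y\le\frac6{13}$, and $(\alpha+s)^{3/2}K$ is non-increasing on $[0,1]$.
\end{lemma}
\begin{proof}
In terms of the mass variable,
\[
y(0)+1=\int_0^1O^{1/3}m^{-1/3}\dd m,\qquad W=\int_0^1O^{1/3}m^{2/3}\dd m .
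\]
Since $O$ decreases, Chebyshev's inequality gives $W\le\frac25(y(0)+1)$. As $W\ge3$, we get $y(0)\ge\frac{13}2$. By Lemma~\ref{L:LE}, $(\log(u/y))\dot{}=3-u-(n-1)\nu<0$. So $u/y\le3/y(0)\le\frac6{13}$.

The last claim is equivalent to $sj\le\alpha(3-j)$, which is clear for $\xi\ge4$. For $\xi<4$ we have $j\le\frac34(4-\xi)$, so it suffices to show $s(4-\xi)/\xi\le\alpha$. Lemma~\ref{L:LE} gives $u+\nu-1\ge2-\frac25\xi$, and therefore
\[
\left(\log\frac{s(4-\xi)}\xi\right)^{\!\cdot}=2-\frac{4(u+\nu-1)}{4-\xi}\le0 .
\]
At $r=0$ the quantity $s(4-\xi)/\xi$ tends to $4y(0)/(nO(0))$. Since $y(0)+1\le\frac32O(0)^{1/3}$, this limit is at most $\frac{27}8(y(0)+1)^{-2}\le0.06$.
\end{proof}

\begin{lemma}\label{L:growth}
On $\mathbb D$ we have $\omega^2-\lambda_*\ge10\,(E_0-E)$. Moreover, $\lambda_*\le8$.
\end{lemma}
\begin{proof}
The bound $y\le\frac1r-1$ gives $T(E_0,0)\ge\pi/\sqrt2$, and hence $\lambda_*\le8$.

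Let $\zeta=\sqrt{\alpha+s}$, $a=\zeta_-+\zeta_+$, and $\tilde V(\zeta)=V(s)$. Lemma~\ref{L:core} shows that $\tilde V'''=8\frac{\mathrm d}{\mathrm ds}(\zeta^3K)\le0$. Define $c=c(\zeta_-,\zeta,\zeta_+)>0$ by
\[
P=\frac{4c}a\,(\zeta-\zeta_-)(\zeta_+-\zeta).
\]
Then $-4c$ is the linear coefficient of the quadratic polynomial which interpolates $\tilde V$ at $\zeta_-,\zeta,\zeta_+$. Thus $c$ is symmetric in its arguments, and
\[
4c(\zeta_1,\zeta_2,\zeta_3)=(\zeta_1+\zeta_2)\,\tilde V[\zeta_1,\zeta_2,\zeta_3]-\tilde V[\zeta_1,\zeta_2].
\]
Since $\tilde V'''\le0$, $c$ is non-increasing in $\zeta_3$, and by symmetry in each argument.

Substituting $\zeta=\zeta_-+(\zeta_+-\zeta_-)\sin^2\frac\vartheta2$ we obtain
\[
T=\frac{a^{3/2}}2\int_0^\pi(1-\epsilon\cos\vartheta)\,c^{-1/2}\dd\vartheta,\qquad \epsilon=\frac{\zeta_+-\zeta_-}a .
\]
Here $c^{-1/2}$ is non-decreasing in $\vartheta$ and in $\zeta_+$, and $\epsilon$ increases with $\zeta_+$. Hence $T/a^{3/2}$ is non-decreasing in $\zeta_+$. Moreover, $\omega^2\ge16c_+/a^3$ with $c_+=c(\zeta_-,\zeta_+,\zeta_+)$.

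Now increase $\zeta_+$ at fixed $\zeta_-$. By \eqref{path}, $\dd E=2c_+a^{-2}\dd\zeta_+$, and so
\[
-\frac{\mathrm d\omega^2}{\mathrm dE}\ge\frac{3\omega^2}a\cdot\frac{a^2}{2c_+}\ge\frac{24}{a^2}.
\]
Since $V'$ is concave, $2E_0\ge V[s_-,s_+]\ge V[0,s_-+s_+]=2U(\sqrt{s_-+s_+})$. Thus $s_-+s_+\le1$, and $a^2\le2(2\alpha+1)=2.4$. Integrating up to $E=E_0$, where $\omega^2\ge\lambda_*$, proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:absent}]
Let $g\in\mathrm D(\D)$ be odd. Applying the two bounds of Lemma~\ref{L:test}(a) in turn on each orbit gives
\begin{equation}\label{lower}
\|\D g\|^2-\lambda_*\|g\|^2\ge\iint2K\left(1-\frac{\lambda_*}{\omega^2}\right)\frac{g^2}{|\varphi'|}\dd v\dd x .
\end{equation}
By the Cauchy-Schwarz inequality,
\[
4\pi\J_g^2\le B(r)\int\left(1-\frac{\lambda_*}{\omega^2}\right)\frac{g^2}{|\varphi'|}\dd v,\qquad B(r):=4\pi\int|\varphi'|w^2\frac{\omega^2}{\omega^2-\lambda_*}\dd v .
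\]
It remains to show $B\le2K$. In terms of $e=E_0-E$, the measure $|\varphi'|w^2\dd v$ is proportional to $e^{k-1}(y-e)^{3/2}\dd e$ on $]0,y[$ and has total mass $\rho$. The mean of $1/e$ with respect to this measure is
\[
\frac{k+3/2}{(k-1)\,y}\le\frac8{3y}.
\]
Lemma~\ref{L:growth} gives $\frac{\omega^2}{\omega^2-\lambda_*}\le1+\frac4{5e}$. Together with Lemma~\ref{L:core},
\[
B\le4\pi\rho+\frac45\cdot\frac83\cdot\frac uy\,O\le4\pi\rho+\frac{64}{65}\,O\le2K .
\]
By \eqref{lower} we conclude that $Q(g)\ge\lambda_*\|g\|^2$.
\end{proof}

\appendix
\section{Two elementary estimates}

\begin{lemma}\label{L:tau}
The function $\tau$ from the proof of Lemma~\ref{L:freq} satisfies $\tau(a)\le\pi(7.9-4a^2)^{-1/2}$ on $[0,1]$.
\end{lemma}
\begin{proof}
We have $2y_a=(a^2(3-2a)-r^2)/a^3$ for $r\le a$, and $2y_a=\frac2r-2$ for $r\ge a$. With $\gamma=\arcsin(3-2a)^{-1/2}$ it follows that
\[
\tau(a)=a^{3/2}\gamma+\frac{\arccos\sqrt a+\sqrt{a(1-a)}}{\sqrt2},\qquad \tau'(a)=\tfrac32\sqrt a\,\Gamma,\qquad \Gamma:=\gamma-\sin\gamma\cos\gamma .
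\]
The derivative $\Gamma'(a)=2\sin^5\gamma/\cos\gamma$ is positive and increasing. Hence $\tau$ is a convex function of $a^{3/2}$. Also, $2a\Gamma'-\Gamma$ is increasing, and at $a=0.4$ it exceeds $0.30-0.25>0$. So $\Gamma/\sqrt a$ increases on $[0.4,1]$, and there $\tau$ is a convex function of $a^2$. The formula for $\tau$ gives
\[
\tau(0)<1.1108,\quad \tau(0.4)<1.1602,\quad \tau(0.8)<1.3312,\quad \tau(1)<1.5708 .
\]
As a function of $a^2$, the claimed upper bound is convex. It therefore lies above its tangents
\[
\ell_c(a)=\frac{\pi\,(3c^2-7.9+4a^2)}{2c^3},\qquad c>0 .
\]
On $[0,0.4]$, convexity in $a^{3/2}$ and $a^{3/2}\le\frac1{32}+\frac32a^2$ yield
\[
\tau\le1.1108+0.1953\,a^{3/2}\le1.1170+0.293\,a^2\le\ell_{2.77}(a).
\]
On $[0.4,0.8]$ and $[0.8,1]$ it suffices to compare with a tangent at the endpoints, where
\[
\ell_{2.57}(0.4)>1.1617,\quad \ell_{2.57}(0.8)>1.339,\quad \ell_{2.12}(0.8)>1.342,\quad \ell_{2.12}(1)>1.579 .\qedhere
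\]
\end{proof}

\begin{lemma}\label{L:mom}
Let $b=\frac{81}{19}$, $\mu_i=\int_0^1s^{i+1/2}(1-s)^{5/2}(1+bs)^{-5/2}\dd s$, and $\hat I_i=\mu_i/\mu_0$. Then $\hat I_1>0.1639$, $\hat I_2>0.0455$, and $\hat I_3>0.0172$.
\end{lemma}
\begin{proof}
By Euler's integral,
\[
\hat I_1=\frac3{10}\,\frac{{}_2F_1(\frac52,\frac52;6;-b)}{{}_2F_1(\frac52,\frac32;5;-b)} .
\]
Gauss's continued fraction \cite[\S89]{Wa} gives $\hat I_1=3/(10t_1)$ with $t_i=1+c_ib/t_{i+1}$. The $t_i$ are quotients of contiguous hypergeometric functions, which are positive by Euler's integral, and
\[
(c_1,\dots,c_9)=\left(\tfrac7{24},\tfrac5{24},\tfrac9{32},\tfrac7{32},\tfrac{11}{40},\tfrac9{40},\tfrac{13}{48},\tfrac{11}{48},\tfrac{15}{56}\right).
\]
In particular, $1<t_9<1+c_9b$. Running the recursion from these two values gives, after rounding,
\[
\begin{array}{ccccccccc}
t_9&t_8&t_7&t_6&t_5&t_4&t_3&t_2&t_1\\\hline
1&1.97697&1.58403&1.60555&1.73020&1.53899&1.77909&1.49922&1.82938\\
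2.14192&1.45612&1.79293&1.53500&1.76376&1.52874&1.78432&1.49776&1.83019
\end{array}
\]
Since $t_1$ depends monotonically on $t_9$, we obtain $0.16391<\hat I_1<0.16400$.

Integrating the derivative of $s^{i+3/2}(1-s)^{7/2}(1+bs)^{-3/2}$ over $[0,1]$ for $i=0,1$ yields
\[
7b\,\hat I_2=3-10\hat I_1,\qquad 9b\,\hat I_3=5\hat I_1-(12-2b)\hat I_2 .
\]
Hence $0.04557<\hat I_2<0.04561$ and $\hat I_3>0.01722$.
\end{proof}

\end{document}
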